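\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Boh}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\title{Best Rational Approximation of $e^{i\omega x}$ at All Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the error of best uniform approximation of $e^{i\omega x}$ on $[-1,1]$ by rational functions of degree $n$, up to a factor that tends to $1$ as $n\to\infty$, uniformly in $\omega>0$. Both unitary and unrestricted complex approximants are treated.

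The answer is expressed through a quadratic differential with simple poles at $\pm1$. One of its periods is fixed by the degree, and the other gives a number $S$ for which the unitary error is asymptotic to $2e^{-S}$. In particular, there is an explicit geometric rate for every ratio $\omega/n<\pi$, and the degree needed for unitary accuracy $\varepsilon$ is $\omega/\pi+(\pi^{-2}\log(2/\varepsilon)+o(1))\log\omega$.

When $\omega/n$ is bounded by a constant smaller than $\pi$ and $n$ is large, we prove that the best complex approximant is unique and is a constant multiple of the best unitary one, and we find the limiting distribution of the poles. Near $\omega=\pi n$ the complex error has a phase transition: such multiples cease to be asymptotically optimal when the unitary error passes the value $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rational approximation of the exponential function is a basic tool for the numerical solution of evolution equations. For dissipative problems the relevant set is a real half-line. The optimal rate there was the subject of the ``$1/9$'' problem, solved by Gonchar and Rakhmanov \cite{GR}, and the sharp constant was established by Aptekarev \cite{A}. Magnus and Meinguet \cite{MM} studied the real exponential on an interval whose length is proportional to the degree.

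For Schr\"odinger and wave equations, and for the modelling of time delays, the relevant set is an interval of the imaginary axis. Let $\|\cdot\|$ be the maximum norm on $I=[-1,1]$ and let $\mathcal R_n$ be the set of quotients of complex polynomials of degree at most $n$. A function $r\in\mathcal R_n$ is \emph{unitary} if $|r|=1$ on $\R$, or equivalently if $r=q^*/q$, where $q^*(z)=\overline{q(\bar z)}$. For $\omega>0$ put
\[
E_n^c(\omega)=\min_{r\in\mathcal R_n}\|r-e^{i\omega x}\|,\qquad
E_n^u(\omega)=\min_{r\in\mathcal R_n\ \mathrm{unitary}}\|r-e^{i\omega x}\|.
\]

Jawecki and Singh \cite{JS} showed that $E^u_n(\omega)<2$ exactly when $\omega<(n+1)\pi$, and that for fixed $n$
\begin{equation}\label{eq:small}
E_n^u(\omega)\sim\frac{2^{-2n}(n!)^2}{(2n)!\,(2n+1)!}\,\omega^{2n+1},\qquad\omega\to0 .
\end{equation}
They proved superlinear convergence for $\omega\le1.47(n+\frac12)$ and observed it numerically up to about $2.94(n+\frac12)$. In computations, the frequency belonging to a given degree and accuracy is estimated from \eqref{eq:small} or from a fit to experimental data \cite{J2}. For the complex problem, Jawecki \cite{J1} proved that $\frac12E_n^u\le E_n^c<E_n^u$ and that $E_n^c$ also satisfies \eqref{eq:small}. He noted that the best complex approximant might not be unique, and that no specific description of it was available. Strong asymptotics for rational interpolants were obtained by Claeys and Wielonsky \cite{CW} in a range that corresponds to $\omega=\Boh(n^{1-\alpha})$ with $\alpha>0$.

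These results leave open the regime in which $\omega$ is comparable to $n$. As far as we know, neither the exponential rate of convergence nor the cost of imposing unitarity was known there. We answer both questions, with formulas that hold for all $\omega$ at once.

\section{Statement of Main Results}

Our starting point is the strategy used by Celsus and Silva \cite{CS} for polynomials orthogonal with respect to $e^{in\lambda z}$ on $[-1,1]$. They do not solve a max-min energy problem. Instead they write down a quadratic differential with simple poles at $\pm1$, a pole of order four at infinity and two symmetric zeros. They fix the zeros by a period condition (the Boutroux condition, see also \cite{B}), and use the resulting primitive in a steepest descent analysis.

In the present problem one expects the error to oscillate on $I$ with
\[
N=2n+1
\]
zeros, while $r(z)e^{-i\omega z}$ behaves like $e^{-i\omega z}$ at infinity. This suggests the ansatz
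\begin{equation}\label{eq:period}
Q(z)=\omega^2\,\frac{a^2-z^2}{z^2-1},\qquad
\omega\int_{-1}^1\sqrt{\frac{a^2-x^2}{1-x^2}}\,dx=\pi N,\qquad a>1 .
\end{equation}
In contrast with \cite{CS}, the second period is real. It equals $2S$, where
\begin{equation}\label{eq:S}
S=S_n(\omega)=\omega\int_1^a\sqrt{\frac{a^2-x^2}{x^2-1}}\,dx .
\end{equation}
By a trajectory we mean a curve along which $\re\int Q^{1/2}dz$ is constant.

\begin{prop}\label{prop:geometry}
For $0<\omega<\pi N/2$ there is a unique $a>1$ satisfying \eqref{eq:period}. The critical trajectories are $I$, the half-lines $(-\infty,-a)$ and $(a,\infty)$, and two conjugate analytic arcs $\gamma_\pm\subset\{\pm\im z>0\}$ joining $-a$ to $a$. The expression $|Q^{1/2}dz|/(\pi N)$ defines probability measures $\mu$ on $I$ and $\nu$ on $\gamma_-$, which depend only on $\omega/N$.
\end{prop}

With $k=1/a$, $k'=\sqrt{1-k^2}$ and the complete elliptic integrals $\mathbf K,\mathbf E$, these definitions read
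\begin{equation}\label{eq:elliptic}
\omega=\frac{\pi N}{2}\,\frac{k}{\mathbf E(k)},\qquad
S=\frac{\pi N}{2}\,\frac{\mathbf K(k')-\mathbf E(k')}{\mathbf E(k)} .
\end{equation}
For $\omega\ge\pi N/2$ we set $S=0$. Finally, let
\[
\mathcal P(S)=\begin{cases}
2e^{-S}\sqrt{1-e^{-2S}},& S\ge\log2,\\[2pt]
\frac12\sqrt{(1+e^S)(3-e^S)},&0\le S\le\log2 .
\end{cases}
\]

\begin{theorem}\label{thm:main}
As $n\to\infty$, uniformly for all $\omega>0$,
\[
E_n^u(\omega)=2e^{-S}\bigl(1+\Boh(\varepsilon_n)\bigr),\qquad
E_n^c(\omega)=\mathcal P(S)\bigl(1+\Boh(\varepsilon_n)\bigr),\qquad
\varepsilon_n=\frac1n+\frac1{S+\sqrt{\log n}} .
\]
\end{theorem}

As $\omega\to0$ we have $2e^{-S}\sim2(e\omega/4N)^N$, which agrees with \eqref{eq:small} by Stirling's formula. Two other limits are as follows.

\begin{corollary}\label{cor:limits}
\begin{enumerate}[(i)]
\item If $n\to\infty$ and $\omega/n\to\lambda\in(0,\pi)$, then $E_n^c/E_n^u\to1$ and
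\[
\lim\,(E_n^c)^{1/n}=\exp\Bigl(-\pi\,\frac{\mathbf K(k')-\mathbf E(k')}{\mathbf E(k)}\Bigr),
\qquad\text{where }\ \frac{\pi k}{\mathbf E(k)}=\lambda .
\]
\item If $\omega\to\infty$ and $n=\omega/\pi+(\sigma+o(1))\,\pi^{-2}\log\omega$ with $\sigma>0$, then $E_n^u\to2e^{-\sigma}$ and $E_n^c\to\mathcal P(\sigma)$.
\end{enumerate}
\end{corollary}

Thus a fixed accuracy costs one pole per wavelength, plus a logarithmic term of the kind found by Landau and Widom \cite{LW} for time and frequency limiting.

We turn to the approximants themselves. Here we use the following result of Jawecki and Singh \cite[Theorem~5.1]{JS}. For $0<\omega<(n+1)\pi$ there is a unique best unitary approximant $r^u$. On $I$ one has $r^ue^{-i\omega x}=e^{i\theta(x)}$ with $\theta$ continuous and $\alpha:=\|\theta\|<\pi$, and $\theta$ takes the values $\pm\alpha$ alternately at $2n+2$ points. Note that $E_n^u=2\sin(\alpha/2)$.

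\begin{theorem}\label{thm:unique}
Fix $\lambda_0<\pi$. For all sufficiently large $n$ and all $0<\omega\le\lambda_0n$, the best approximant to $e^{i\omega x}$ in $\mathcal R_n$ is unique and equals $(\cos\alpha)\,r^u$. In particular,
\[
E_n^c=\sin\alpha=E_n^u\sqrt{1-(E_n^u)^2/4}.
\]
\end{theorem}

\begin{theorem}\label{thm:poles}
If $n\to\infty$ and $\omega/n\to\lambda\in(0,\pi)$, then the normalized counting measures of the poles of these approximants converge weakly to the measure $\nu$ that corresponds to $\omega/N=\lambda/2$.
\end{theorem}

Theorem~\ref{thm:unique} cannot be extended to all $\omega<\pi n$. The best constant multiple of $r^u$ has error $\sin\min(\alpha,\pi/2)$. When $\sin(\alpha/2)=e^{-S}$, this equals $\mathcal P(S)$ for $S\ge\log2$, but it is strictly larger for $0<S<\log2$. So the nature of the complex problem changes where the unitary error equals $1$. We make no claim about uniqueness when $\omega/n\to\pi$, or about the optimality of $\varepsilon_n$.

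Throughout, we use that for $0<\vartheta\le1$ and $F\in\C$,
\begin{equation}\label{eq:discs}
|\vartheta F-1|\le\sqrt{1-\vartheta^2}
\iff 2\re F\ge\vartheta(1+|F|^2)
\iff |F-1|\le\tau|F+1|,
\end{equation}
where $\tau=\sqrt{(1-\vartheta)/(1+\vartheta)}$, so that $\sqrt{1-\vartheta^2}=2\tau/(1+\tau^2)$.

\subsection*{Overview of the Paper}
Sections~\ref{sec:period} and~\ref{sec:traj} treat the period condition and the trajectories. Section~\ref{sec:partI} contains the steepest descent analysis for $S\ge\sqrt{\log n}$. It is a scalar form of the Deift--Zhou method, with the usual Airy parametrices \cite{DKMVZ}, and the pieces are glued by a $\bar\partial$-problem in the spirit of \cite{McM}. It applies to \emph{every} pair of polynomials of degree at most $n$, which is what makes lower bounds for complex approximants possible. In Section~\ref{sec:best} we deduce Theorem~\ref{thm:main} in this range, the upper bound coming from interpolation as in \cite{GR,A}, and we prove Theorems~\ref{thm:unique} and~\ref{thm:poles}. Section~\ref{sec:partII} treats the window $S\le\sqrt{\log n}$ by a separate argument.

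Positive constants $c,C$ and those implied by $\Boh$ never depend on $n$, on $\omega$, or on the polynomials under consideration.

\section{The Period Condition}\label{sec:period}

The integral in \eqref{eq:period} equals $2a\mathbf E(k)$, and it increases from $2$ to $\infty$ as $a$ runs over $(1,\infty)$. This gives the existence and uniqueness of $a$. Since $1\le\mathbf E\le\pi/2$, it also gives $N\le\omega a\le\pi N/2$. The large parameter of our analysis is
\[
M=\omega a\,k'^2 .
\]
The substitution $x=a(1-k'^2\sin^2\varphi)^{1/2}$ in \eqref{eq:S} yields
\begin{equation}\label{eq:SM}
S=M\int_0^{\pi/2}\frac{\sin^2\varphi\,d\varphi}{\sqrt{1-k'^2\sin^2\varphi}},
\end{equation}
and hence \eqref{eq:elliptic}. The last integral lies between $\pi/4$ and $\pi/(4k)$. Considering $k\ge\frac12$ and $k<\frac12$ separately, we get
\begin{equation}\label{eq:M}
S\ge\frac\pi4M,\qquad \frac1M\le C\Bigl(\frac1S+\frac1n\Bigr).
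\end{equation}
If $\omega\le\lambda_0n$ with $\lambda_0<\pi$, then $k\le k_0$ for some $k_0=k_0(\lambda_0)<1$, and $M$ is comparable to $n$.

For $k\ge\frac12$ we have $\mathbf E(k)/k=1+\frac14k'^2\log k'^{-2}+\Boh(k'^2)$, and $S=\frac\pi4\omega k'^2(1+\Boh(k'^2))$ by \eqref{eq:SM}. Therefore
\begin{equation}\label{eq:LW}
n+\frac12=\frac\omega\pi+\frac S{\pi^2}\Bigl(\log\frac\omega S+\Boh(1)\Bigr),\qquad k\ge\tfrac12 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:limits}, given Theorem~\ref{thm:main}]
Part (i) follows from \eqref{eq:elliptic}. In (ii) we have $k\to1$, so $S/\omega\to0$, and \eqref{eq:LW} gives $S\log(\omega/S)\sim\sigma\log\omega$. This forces $S\to\sigma$.
\end{proof}

\section{The Quadratic Differential and its Trajectories}\label{sec:traj}

Let $D=\C\setminus\{x\in\R:|x|\ge a\}$ and
\[
\phi(z)=\omega\int_1^z\frac{\sqrt{a^2-x^2}}{\sqrt{x^2-1}}\,dx,\qquad \xi=\phi-S,\qquad z\in D\setminus I,
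\]
with both roots positive on $(1,a)$. By \eqref{eq:period}, $\phi$ is well defined modulo $2\pi iN$. The function $e^\phi$ is odd, because $N$ is odd. The boundary values on $I$ from above and below are
\begin{equation}\label{eq:phipm}
\phi_\pm(x)=\pm i\pi N\mu([x,1]).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
In the upper half plane,
\begin{equation}\label{eq:phiprime}
i\phi'(z)=\omega\Bigl(\frac{z^2-a^2}{z^2-1}\Bigr)^{1/2}
\end{equation}
with the principal root. Thus $\re(i\phi')>0$, and $\phi$ is univalent there. As $x$ runs from $+\infty$ to $-\infty$ through $a,1,-1,-a$, the point $\phi_+(x)$ traces the polygonal line
\[
S-i\infty,\quad S,\quad 0,\quad i\pi N,\quad S+i\pi N,\quad S+i\infty,
\]
and the image of the half plane lies to the right of this line. Let $\gamma_+$ be the preimage of $S+i(0,\pi N)$ and $\gamma_-$ its conjugate. This accounts for the three trajectories at each simple zero and for the one at each simple pole. The statements about $\mu$ and $\nu$ follow.
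\end{proof}

In particular $\re\phi>0$ on $D\setminus I$. By \eqref{eq:phipm}, the functions $\cosh\phi$ and $\sinh\phi/\sqrt{z^2-1}$ are holomorphic in $D$. They have $N$ and $N-1$ zeros respectively, all simple and all in $(-1,1)$.

To obtain estimates that are uniform in $k$, we put
\[
z=a\tanh t,\qquad k=\tanh\ell .
\]
We identify $D$ with the strip $|\im t|<\pi/2$, and $I$ with $[-\ell,\ell]$. The cylinder $\C/2\pi i\Z$, completed by the two ends $\re t=\pm\infty$, is a sphere $\mathcal S$ with coordinate $e^t$. It is the Riemann surface of $\sqrt{a^2-z^2}=a/\cosh t$, and $t\mapsto t+i\pi$ exchanges the sheets. Put $I'=I+i\pi$.

Since $e^{\xi_+}e^{\xi_-}=1$ on the half-lines $|x|>a$, the rule $\xi(t+i\pi)=-\xi(t)$ continues $e^\xi$ to a holomorphic function without zeros on $\mathcal S\setminus(I\cup I'\cup\{\pm i\pi/2\})$. At $t=\pm i\pi/2$, where $z=\infty$, the function $e^{\xi\pm i\omega z}$ is holomorphic and nonzero. A direct computation gives
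\begin{equation}\label{eq:dxi}
\frac{d\xi}{dt}=\frac{M}{Y^2\sqrt{Y^2-1}}
=\frac{\omega a\cosh\ell}{\cosh^2t\,\sqrt{\sinh(t-\ell)\sinh(t+\ell)}},
\qquad Y=\frac{\cosh t}{\cosh\ell}.
\end{equation}
Let $\Gamma_\rho$ be the set of points $t$ at distance $\rho$ from $I$, so that $\Gamma_0=I$, and let $\delta=N^{-2}$.

\begin{lemma}\label{lem:level}
Fix a sufficiently large $T$, on which constants may depend, and let $M$ be large.
\begin{enumerate}[(i)]
\item For $\re t\ge\ell+T$ we have $\xi=-\frac43Z^3$, where
\[
Z=\frac{(2M)^{1/3}}{1+k}\,e^{\ell-t}\,Z_0
\]
and $Z_0$ is a holomorphic function of $e^{-2t}$ with $|Z_0-1|\le\frac1{100}$. Moreover $|\xi|\le S/2$ there.
\item If $|\re t|\le\ell+T+1$ and $\im t$ is within $\delta$ of $0$, $3\pi/4$ or $5\pi/4$, then $\re\xi\le-cM$.
\item If $k\le k_0<1$, there is $d=d(k_0)\in(0,\frac1{10})$ such that $\re\xi\le-M/2$ on $\Gamma_\rho$ for $\rho\le5d$. For $d\le\rho\le5d$ we also have $\re\phi\ge cM$ and $|d\xi/dt|\ge cM$ on $\Gamma_\rho$, with $c=c(k_0)$.
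\end{enumerate}
\end{lemma}

\begin{proof}
(i) Insert $Y=\frac{1+k}2e^{t-\ell}\bigl(1+\frac{1-k}{1+k}e^{2(\ell-t)}\bigr)$ in \eqref{eq:dxi} and integrate from $t=+\infty$, where $\xi=0$. This gives $Z_0=1+\Boh(e^{2(\ell-t)})$ uniformly in $k$. The last claim follows from \eqref{eq:M}.

(ii) In the first quadrant, the right-hand side of \eqref{eq:phiprime} lies in the first quadrant. Hence $\re\phi$ increases with both $|\re z|$ and $|\im z|$. On the part of the strip $|\im t|\le\delta$ under consideration, $\re\xi$ is therefore at most its value at $x_1+2a\delta(1+i)$, where $x_1=a\tanh(\ell+T+1)$. Both $x_1-1$ and $a-x_1$ are comparable to $a-1\ge aM/(\pi N)$, which is much larger than $a\delta$. So $|\phi'|\le C\omega$ near $x_1$, and this value is $\xi(x_1)+\Boh(\omega a\delta)\le-cM$ by (i).

For the other two strips we must show that $\re\xi\ge cM$ near the lines $\im t=\pm\pi/4$, which correspond to the circle $|z|=a$. For $z=ae^{i\varphi}$ with $0<\varphi<\pi/2$,
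\[
\frac{d\phi}{d\varphi}=\omega ae^{i\varphi}\Bigl(\frac{1-e^{-2i\varphi}}{1-k^2e^{-2i\varphi}}\Bigr)^{1/2}.
\]
The fraction has argument in $(0,\pi/2-\varphi)$, so $\re\xi$ increases with $\varphi$. By symmetry, its minimum on the relevant part of the lines is taken at $t=\ell+T+1+i\pi/4$, where it is at least $cM$ by (i). Near these lines $|d\xi/dt|\le CN$ by \eqref{eq:dxi}, so a displacement by $\delta$ has no effect.

(iii) The function $\re\xi/M$ depends only on $(\ell,t)$. It is continuous for $\ell>0$, it equals $-S/M\le-\pi/4$ on $I$, and it is larger on $D\setminus I$. This gives the claims on $\re\xi$ and $\re\phi$ for $\ell$ in a compact subset of $(0,\infty)$. As $\ell\to0$ we have $S/M\to\infty$, and by \eqref{eq:dxi} the function $\re\xi/M$ converges locally uniformly on $0<|t|<1$ to a function of the form $\log|t|+\Boh(1)$. The maximum principle for the subharmonic function $\re\xi$ then covers small $\ell$. The bound on $d\xi/dt$ is read off from \eqref{eq:dxi}.
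\end{proof}

\section{Asymptotic Analysis -- Part I}\label{sec:partI}

In this section and the next, $n$ is large and $S\ge\sqrt{\log n}$. By \eqref{eq:M}, $M\ge c\sqrt{\log n}$. Consequently $e^{-cM}\log n=\Boh(1/M)$, and $\ell=\Boh(\log n)$ because $\cosh^2\ell=\omega a/M$.

\subsection{The Global Parametrix}
Let $G(z)=\exp\bigl(N\int\log(z-x)\,d\mu(x)\bigr)$. By \eqref{eq:phipm}, $e^\phi/G$ extends to an even holomorphic function on $D$ that has no zeros and is positive on $(-a,a)$. Define
\[
\Psi(t)=\Bigl(\frac{a}{\cosh t}\,\frac{e^{\xi(t)}}{G(z)}\Bigr)^{1/2},\qquad \Psi>0\ \text{ for real }t .
\]

\begin{lemma}\label{lem:Psi}
The function $\Psi$ is even, holomorphic and nonzero in the $t$-plane with the sets $I'+2\pi i\Z$ and $i\pi/2+i\pi\Z$ removed. The function $z^ne^{\pm i\omega z/2}\Psi$ is holomorphic at $t=\pm i\pi/2$. For $\re t\ge\ell+T$ we have $\Psi=Z^{1/2}e^{\xi/2}\Psi_0$, where $\Psi_0$ is a holomorphic function of $e^{-2t}$. Finally,
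\begin{equation}\label{eq:shift}
\Psi(t+i\pi)=-ie^{-\xi(t)}\Psi(t),\qquad \Psi(t+2\pi i)=-\Psi(t).
\end{equation}
\end{lemma}

\begin{proof}
The winding number of $\Psi^2$ is $-2N$ around $I'$. At $\pm i\pi/2$, the function $\Psi^2$ is $z^{-2n}e^{\mp i\omega z}$ times a nonzero holomorphic function. All winding numbers are even, so the square root exists, and the second claim holds as well. For $\re t\ge\ell+T$, the function $a/(ZG\cosh t)$ is holomorphic and nonzero in a disc of the variable $e^{-2t}$, and we let $\Psi_0$ be its square root. Since $Z^{1/2}(t+i\pi)=-iZ^{1/2}(t)$, we get \eqref{eq:shift} for large $\re t$, and then everywhere by continuation.
\end{proof}

\subsection{First Transformation}
Let $p,q$ be any polynomials of degree at most $n$, and put
\[
f_1=qe^{i\omega z/2},\qquad f_3=-pe^{-i\omega z/2},\qquad f_2=f_1+f_3 .
\]
On $D$ we define the holomorphic functions
\[
u=-i\Psi\,(f_1+f_3),\qquad v=\Psi\,(f_1-f_3).
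\]
They are real on $I$ if $p=q^*$. With $F=pe^{-i\omega z}/q$ we have $|u/v|=|F-1|/|F+1|$.

We cover $\mathcal S$ by the two discs $O_\pm=\{\pm\re t>\ell+T\}$, which include the ends, and by three rectangles. These are given by $|\re t|<\ell+T+1$ and
\[
O_1:\ \im t\in(-\delta,\tfrac{3\pi}4+\delta),\qquad
O_2:\ \im t\in(\tfrac{3\pi}4-\delta,\tfrac{5\pi}4+\delta),\qquad
O_3:\ \im t\in(\tfrac{5\pi}4-\delta,2\pi+\delta).
\]
Set $g_j=\Psi f_j$ on $O_j$, where $\Psi$ is evaluated at these representatives. By Lemma~\ref{lem:Psi}, the $g_j$ are bounded and holomorphic, except that $g_2$ has a cut along $I'$. The bound on the degrees is used here, at $t=\pm i\pi/2$. By \eqref{eq:shift}, for $t\in D$ and wherever the left-hand sides are defined on $\mathcal S$,
\begin{equation}\label{eq:guv}
2g_1=v+iu,\qquad 2g_3=v-iu,\qquad g_2(t+i\pi)=e^{-\xi(t)}u(t).
\end{equation}
On the three overlaps of the rectangles we have, respectively,
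\begin{equation}\label{eq:overlaps}
|g_1-g_3|=|u|,\qquad |g_2-g_1|=|e^{\xi}|\,|g_3(t+i\pi)|,\qquad |g_2-g_3|=|e^{\xi}|\,|g_1(t-i\pi)| .
\end{equation}

\subsection{The Local Parametrices}
For $j=1,2,3$ put $\theta_j=(2j-1)\pi/3$ and $A_j(x)=2\sqrt\pi\,e^{i\theta_j/2}\mathrm{Ai}(e^{2i\theta_j}x)$. These functions solve Airy's equation, $A_1$ and $A_3$ are independent, and $A_2=A_1+A_3$ by the connection formula \cite[\S9.2]{DLMF}. On $O_j\cap O_+$ we have $|\arg(e^{i\theta_j}Z)|\le11\pi/24$ and $|Z|^3\ge cM$. The expansions in \cite[\S9.7]{DLMF} therefore give
\[
A_j(Z^2)=Z^{-1/2}e^{-\xi/2}\bigl(1+\Boh(M^{-1})\bigr),\qquad
A_j'(Z^2)=Z^{1/2}e^{-\xi/2}\bigl(1+\Boh(M^{-1})\bigr)
\]
on this set. There are unique holomorphic functions $b_0,b_1$ of $e^{-2t}$ on $O_+$ such that
\[
\Psi_0f_j=b_0A_j(Z^2)+b_1A_j'(Z^2)
\]
for $j=1,3$, and hence also for $j=2$. Define $g_+=b_0+b_1Z$. The terms $b_0$ and $b_1Z$ are the even and odd parts of $g_+$ under $t\mapsto t+i\pi$, so both are bounded by $\sup|g_+|$. Thus
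\begin{equation}\label{eq:match}
|g_j-g_\pm|\le\frac CM\sup_{O_\pm}|g_\pm|\qquad\text{on }O_j\cap O_\pm
\end{equation}
holds with the upper sign. The substitution $t\mapsto2\pi i-t$ turns $(g_3,g_2,g_1)$ into the triple attached to the pair $(q(-z),p(-z))$. This provides a holomorphic function $g_-$ on $O_-$ that satisfies \eqref{eq:match} with the lower sign.

\subsection{Final Transformation}
Put $X_\rho=\max_{\Gamma_\rho}|e^{-\xi}u|$, so that $X_0=e^S\|u\|$.

\begin{prop}\label{prop:glue}
\begin{enumerate}[(a)]
\item There is a bounded holomorphic function $h$ on $\mathcal S\setminus I'$ such that
\[
|h-g_j|\le CX_\rho/M\qquad\text{on }O_j\setminus I',\quad j=1,2,3,
\]
holds for $\rho=0$ and, if $k\le k_0$, for every $\rho\le5d$. For these $\rho$ we have $|h|\le2X_\rho$ on and outside $\Gamma_\rho+i\pi$.
\item If $u$ vanishes at the zeros of $\cosh\phi$, there is a constant $h$ such that $g_1$ and $e^Su/(2\cosh\phi)$ are both equal to $h\,(1+\Boh(M^{-1}))$ on $I$.
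\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal G$ be the largest of the suprema of $|g_1|,|g_3|,|g_+|,|g_-|$, and let $J$ be the supremum of $|u|$ on $O_1\cap O_3$. By Lemma~\ref{lem:level}(ii), the differences in \eqref{eq:overlaps} are at most $J+e^{-cM}\mathcal G$.

Choose a smooth partition of unity $\chi_1+\chi_2+\chi_3=1$ in the variable $\im t$, subordinate to the three intervals above and with derivatives $\Boh(1/\delta)$. Choose cutoffs $\chi_\pm(\re t)$ with bounded derivatives, supported in $O_\pm$ and equal to $1$ for $\pm\re t\ge\ell+T+\frac12$. Set
\[
g=\chi_+g_++\chi_-g_-+(1-\chi_+-\chi_-)\sum_{j=1}^3\chi_jg_j,\qquad
h(t)=g(t)-\frac1{2\pi}\iint\bar\partial g(t')\coth\frac{t-t'}2\,dA(t'),
\]
where the integral is over the cylinder without $I'$. Then $h$ is holomorphic on $\mathcal S\setminus I'$.

The function $\bar\partial g$ is a sum of two terms. The first is $\Boh(\mathcal G/M)$ by \eqref{eq:match}, and it is supported on a set of bounded area. The second is $\Boh(\delta^{-1}(J+e^{-cM}\mathcal G))$, and it is supported on three strips of width $2\delta$ and length $\Boh(\log n)$. The kernel is $\Boh(1+1/\mathrm{dist}(t,t'))$, so its integral over such a strip is $\Boh(\delta\log n)$. Hence the largest of the five suprema of $|h-g_j|$, which we call $\eta$, satisfies
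\begin{equation}\label{eq:eta}
\eta\le C\bigl(\mathcal G/M+J\log n\bigr).
\end{equation}

By \eqref{eq:guv} and the maximum principle, $|h|\le X_\rho+\eta$ outside $\Gamma_\rho+i\pi$. So $\mathcal G\le X_\rho+2\eta$. At the points of $O_1\cap O_3$ outside $\Gamma_\rho$ we have $|u|=|e^\xi g_2(t+i\pi)|\le e^{-cM}(X_\rho+2\eta)$. On and inside $\Gamma_\rho$ we have $|u|\le e^{-M/2}X_\rho$ by the maximum principle. Now \eqref{eq:eta} gives $\eta\le C(X_\rho+2\eta)/M$, which proves (a).

For (b), replace $g_2(t+i\pi)$ by
\[
\frac{e^Su(t)}{2\cosh\phi(t)}=\frac{g_2(t+i\pi)}{1+e^{-2\phi(t)}},
\]
which is holomorphic on all of $O_2$. Where $O_2$ meets another of the five sets, $\re\phi\ge S/2$ by Lemma~\ref{lem:level}(i),(ii), so the change is $\Boh(e^{-S}\mathcal G)$. Therefore \eqref{eq:eta} remains valid. The new function $h$ is holomorphic on the sphere, hence constant. We have $\mathcal G\le|h|+\eta$, and $J\le2e^{-cM}(|h|+\eta)$ since $|\cosh\phi|\le|e^\phi|$. Thus $\eta\le C|h|/M$.
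\end{proof}

\section{Asymptotics of the Best Approximants}\label{sec:best}

\subsection{A Sampling Formula}
Let $\mathfrak r(\zeta)=\sqrt{(\zeta-e^\ell)(\zeta-e^{-\ell})}$, with cut $[e^{-\ell},e^\ell]$ and $\mathfrak r(\zeta)\sim\zeta$ at infinity, and put
\[
\mathcal K(t,t')=\frac{-\mathfrak r(-e^t)}{e^t+e^{t'}} .
\]
This kernel is positive for real $t,t'$. Let $\Gamma\subset O_2-i\pi$ be a positively oriented contour around $I$, and write $\zeta=e^{t'}$. Cauchy's formula for the exterior of a curve, in the variable $\zeta$, gives
\begin{equation}\label{eq:cauchy}
h(t)=\frac1{2\pi i}\oint_\Gamma h(t'+i\pi)\,\mathcal K(t,t')\,\frac{d\zeta}{\mathfrak r(\zeta)},\qquad t\text{ outside }\Gamma+i\pi,
\end{equation}
for every $h$ holomorphic on $\mathcal S\setminus I'$. Put $W(t)=\oint_\Gamma|\mathcal K(t,t')\,d\zeta/\mathfrak r(\zeta)|$.

Call a function $\Lambda$ \emph{admissible} if it has the following two properties.
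\begin{itemize}
\item $2\Lambda=e^\phi(1+\Boh(M^{-1}))$ on $\Gamma$.
\item $\Lambda/\sqrt{z^2-1}$ is holomorphic in $D$, real on $I$ and positive at $1$, and it has exactly $N-1$ zeros, which are simple and lie in $(-1,1)$.
\end{itemize}
Denote these zeros, together with the endpoints, by $1=x_0>x_1>\dots>x_N=-1$, and their $t$-coordinates by $t_j$. The product $\mathfrak r\Lambda$ is holomorphic inside $\Gamma$ and real on the real axis, and it has simple zeros at these $N+1$ points. So the residues of $d\zeta/(\mathfrak r\Lambda)$ have the form $(-1)^jm_j$ with $m_j>0$.

Take $h$ and $\rho$ as in Proposition~\ref{prop:glue}(a), with $\Gamma$ on or outside $\Gamma_\rho$. Then $2h(t'+i\pi)=e^Su/\Lambda+\Boh(X_\rho/M)$ on $\Gamma$. By \eqref{eq:cauchy} and the residue theorem,
\begin{equation}\label{eq:sampling}
2h(t)=e^S\sum_{j=0}^N(-1)^jm_j\,\mathcal K(t,t_j)\,u(x_j)+\Boh\bigl(W(t)X_\rho/M\bigr).
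\end{equation}
The function $\Lambda=\sinh\phi$ is admissible whenever $\re\phi\ge cM$ on $\Gamma$. In that case $\cosh\phi(x_j)=(-1)^j$, and $\coth\phi=1+\Boh(M^{-1})$ on $\Gamma$. So \eqref{eq:cauchy} with $h=1$ gives
\begin{equation}\label{eq:mass}
\sum_{j=0}^Nm_j\,\mathcal K(t,t_j)=1+\Boh\bigl(W(t)/M\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $S\ge\sqrt{\log n}$]
For the upper bound, note that the pairs $(q^*,q)$ form a real vector space of dimension $N+1$, on which $u|_I$ is real. So there is a nonzero such pair for which $u$ vanishes at the $N$ zeros of $\cosh\phi$. The constant in Proposition~\ref{prop:glue}(b) is nonzero, because $q\ne0$. On $I$ we obtain
\[
\Bigl|\frac{q^*}q-e^{i\omega x}\Bigr|=\frac{|u|}{|g_1|}
=2e^{-S}|\cosh\phi|\,\bigl(1+\Boh(M^{-1})\bigr).
\]
Since $|\cosh\phi|\le1$ on $I$, this gives $E_n^u\le2e^{-S}(1+C/M)$.

For the lower bound, let $\Gamma$ be the boundary of the rectangle $|\re t'|\le\ell+T$, $|\im t'|\le\pi/4$. On $\Gamma$ we have $\re\phi\ge S/2$ and $|\mathfrak r(\zeta)|^2\ge ce^\ell|\zeta|$. For $t\in I$ we have $|\mathfrak r(-e^t)|^2\le4e^{\ell+t}$ and $|e^t+\zeta|\ge\max(e^t,|\zeta|)$. Hence
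\[
W(t)\le C\oint_\Gamma e^{-|t-\re t'|/2}\,|dt'|\le C,\qquad t\in I .
\]
On $I$ we also have $v=g_1+g_3=2h+\Boh(X_0/M)$. The weights in \eqref{eq:sampling} are positive and satisfy \eqref{eq:mass}, so
\begin{equation}\label{eq:key}
\|v\|\le(1+C/M)\,e^S\,\|u\|\qquad\text{for all }p,q\text{ of degree at most }n .
\end{equation}
Let $r$ be a best approximant in $\mathcal R_n$, and write $r=\vartheta p/q$ with $\vartheta=\sqrt{1-(E_n^c)^2}$. By \eqref{eq:discs}, $|u|\le\tau|v|$ on $I$, where $E_n^c=2\tau/(1+\tau^2)$. By \eqref{eq:key}, $\tau\ge e^{-S}(1-C/M)$. Therefore
\[
2e^{-S}(1-C/M)\le E_n^c\le E_n^u\le2e^{-S}(1+C/M).
\]
In view of \eqref{eq:M} and $\mathcal P(S)=2e^{-S}(1+\Boh(e^{-2S}))$, this is the assertion.
\end{proof}

\subsection{The Best Unitary Approximant}
For the rest of this section $k\le k_0<1$, constants may depend on $k_0$, and $M$ is comparable to $n$. Write $r^u=q^*/q$ in lowest terms and mark the associated functions with a subscript $*$. On $I$ we have $u_*/v_*=-\tan(\theta/2)$, and $v_*$ has no zeros. We scale $q$ by a real number so that $0<v_*\le1$ on $I$, with equality at some point $t_*$. Then
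\[
|u_*|\le\tau_*v_*\ \text{ on }I,\qquad \tau_*=\tan(\alpha/2)\le e^{-S}(1+C/n).
\]

\begin{lemma}\label{lem:strong}
We have $2h_*=1+\Boh(1/n)$ on and outside $\Gamma_{2d}+i\pi$.
\end{lemma}

\begin{proof}
Use \eqref{eq:sampling} and \eqref{eq:mass} with $\Gamma=\Gamma_d$, $\rho=0$ and $\Lambda=\sinh\phi$. For the points $t$ in question, $W(t)$ and $\mathcal K(t,t_j)$ are bounded. Thus
\[
1-2h_*(t)=\sum_jm_j\,\mathcal K(t,t_j)\,e_j+\Boh(1/n),\qquad e_j:=1-(-1)^je^Su_*(x_j)\ge-C/n .
\]
At $t=t_*$ the left-hand side is $\Boh(1/n)$, and $\mathcal K(t_*,t_j)\ge c$. So $\sum m_j\le C$ by \eqref{eq:mass}, and then $\sum m_j|e_j|=\Boh(1/n)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
By Lemma~\ref{lem:level} and its proof, the arc $\gamma_-$ lies in $-\pi/4<\im t<0$ and outside $\Gamma_{5d}$. Near its part in $|\re t|\le\ell+T$, Lemma~\ref{lem:strong} and \eqref{eq:guv} give
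\[
2\Psi q^*e^{-i\omega z/2}=1+\Boh(1/n),\qquad
2\Psi qe^{i\omega z/2}=1+ie^{\xi}+\Boh\bigl((1+|e^\xi|)/n\bigr).
\]
By Rouch\'e's theorem in the variable $\xi$, each solution of $e^\xi=i$ on this part has a pole of $r^u$ at $\xi$-distance $\Boh(1/n)$. There are $n$ solutions on $\gamma_-$, and consecutive ones enclose $\nu$-mass $2/N$. By Lemma~\ref{lem:level}(i), at most $C_0ne^{-3T}+2$ of them lie in $O_\pm$, where $C_0$ does not depend on $T$. Since $r^u$ has at most $n$ poles, $T$ is arbitrarily large, and $\nu$ depends continuously on $\omega/N$, the theorem follows for $r^u$. By Theorem~\ref{thm:unique}, proved next, the best complex approximant has the same poles.
\end{proof}

\subsection{The Best Complex Approximant}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We apply the sampling formula at the alternation points of $r^u$. Put
\[
\Lambda=e^S\,\frac{u_*'v_*-u_*v_*'}{\phi'} .
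\]
Between $\Gamma_{2d}$ and $\Gamma_{5d}$, Lemma~\ref{lem:strong} and \eqref{eq:guv} give $2u_*=e^\xi(1+\Boh(1/n))$ and $v_*=1+\Boh(1/n)$. By Cauchy's estimates and Lemma~\ref{lem:level}(iii), $2\Lambda=e^\phi(1+\Boh(1/n))$ on $\Gamma_{3d}$ and on $\Gamma_{4d}$.

With derivatives taken in $z$, we have $u_*'v_*-u_*v_*'=-2i\Psi^2(f_3'f_1-f_1'f_3)$. The last factor is a polynomial of degree at most $2n$, and it is nonzero by the asymptotics of $\Lambda$. It vanishes at each interior alternation point, since $u_*/v_*$ has an extremum there. Hence the $2n+2$ alternation points consist of $\pm1$ and all the zeros of this polynomial, and these zeros are simple. So $\Lambda$ is admissible for $\Gamma=\Gamma_{3d}$, and the $x_j$ are the alternation points.

Now let $(p,q)$ be arbitrary and put $V=e^S\sum m_j|u(x_j)|$. Formula \eqref{eq:sampling} with $\rho=3d$, evaluated on $\Gamma_{4d}+i\pi$, gives
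\[
X_{4d}\le CV+CX_{3d}/n .
\]
On the other hand, the function
\[
\frac{e^Su}{\mathfrak r\Lambda}-e^S\sum_j\frac{(-1)^jm_ju(x_j)}{\zeta-e^{t_j}}
\]
is holomorphic inside $\Gamma_{4d}$, so the maximum principle gives $X_{3d}\le C(X_{4d}+V)$. For large $n$ the two inequalities imply $X_{3d}\le CV$.

In particular, the linear map $(p,q)\mapsto(u(x_j))_{j=0}^N$ is injective, and hence bijective. We can therefore write
\begin{equation}\label{eq:B}
v(x_i)=\sum_{j=0}^NB_{ij}\,(-1)^ju(x_j)
\end{equation}
with numbers $B_{ij}$ that do not depend on $(p,q)$. They are real, because the pairs $(q^*,q)$ are mapped onto $\R^{N+1}$. Applying \eqref{eq:sampling} to a pair for which only one value $u(x_j)$ is nonzero, we find
\[
B_{ij}=e^Sm_j\bigl(\mathcal K(t_i,t_j)+\Boh(1/n)\bigr)>0 .
\]
By alternation, $(-1)^ju_*(x_j)=\pm\tau_*v_*(x_j)$ with the same sign for all $j$, and \eqref{eq:B} shows that the sign is $+$.

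The function $(\cos\alpha)r^u$ has error $\sin\alpha$. Conversely, suppose that $r=(\cos\alpha)p/q$ has error at most $\sin\alpha$. By \eqref{eq:discs}, $|u|\le\tau_*|v|$ on $I$. Let $\kappa=\max_j|v(x_j)|/v_*(x_j)$, and let it be attained at $j=i$. Then
\[
\kappa v_*(x_i)=\Bigl|\sum_jB_{ij}(-1)^ju(x_j)\Bigr|\le\sum_jB_{ij}|u(x_j)|
\le\kappa\sum_jB_{ij}\tau_*v_*(x_j)=\kappa v_*(x_i).
\]
All $B_{ij}$ are positive, so equality forces the vector $(u(x_j))$ to be a multiple of $(u_*(x_j))$. By injectivity, $p/q=r^u$.
\end{proof}

\section{Asymptotic Analysis -- Part II: The Critical Window}\label{sec:partII}

It remains to prove Theorem~\ref{thm:main} when
\[
S\le L:=\sqrt{\log n} .
\]
Both errors are nondecreasing in $\omega$, as one sees by rescaling $x$. Also $E_n^u\le2$ and $E_n^c\le1$. So we may assume $\omega\le\pi N/2$. Since $S\log(L/S)=\Boh(L)$, formula \eqref{eq:LW} gives
\begin{equation}\label{eq:n}
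n=\frac\omega\pi+\frac S{\pi^2}\log\frac\omega L+\Boh(L),\qquad \log\frac\omega L\sim L^2,
\end{equation}
and this also holds for $\omega=\pi N/2$. We shall find an absolute constant $C_1\ge1$ such that
\begin{align}
E_n^u&\le2e^{-\sigma}(1+C/L),& E_n^c&\le\mathcal P(\sigma)(1+C/L)&&\text{if }\sigma=S-C_1/L\ge1/L,\label{eq:upper}\\
E_n^u&\ge2e^{-\sigma}(1-C/L),& E_n^c&\ge\mathcal P(\sigma)(1-C/L)&&\text{if }\sigma=S+C_1/L.\label{eq:lower}
\end{align}
This suffices, because $\log\mathcal P$ is Lipschitz on $[0,\infty)$ and the trivial upper bounds cover the case $S<(C_1+1)/L$. Note that
\[
\mathcal P(\sigma)=\sqrt{1-\Theta(s)^2},\qquad s=e^{-\sigma},\qquad
\Theta(s)=\begin{cases}1-2s^2,&s\le\frac12,\\[2pt] \dfrac{1-s}{2s},&s\ge\frac12 .\end{cases}
\]

\subsection{Step One: The Phase Function}
Put
\[
\epsilon=e^{-20L},\qquad K=\lceil100L\rceil,\qquad \varrho=100L/\omega,\qquad b=1+5\varrho .
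\]
As $a\to1$, the zeros and poles of $Q$ merge and its primitive becomes elementary. Accordingly, for $\sigma\in[1/L,2L]$ and $z$ off the real half-lines $|x|\ge b$, we define
\[
\Phi(z)=\omega z+\frac\sigma\pi\log\frac{b+z}{b-z},\qquad w=e^{i\Phi},\qquad \beta=we^{-i\omega z},
\]
with $w^{1/2}=e^{i\Phi/2}$ and $\beta^{1/2}=w^{1/2}e^{-i\omega z/2}$. These functions have the following properties.

\begin{itemize}
\item[\bf P1.] We have $|w|^{\pm1}\le e^{-\omega|\im z|}$ for $\pm\im z\ge0$, and $s\le|\beta|\le1/s$. On $|x|>b$, the boundary values satisfy $\beta_+^{1/2}=s\beta_-^{1/2}$ and $|\beta_-|=1/s$.
\item[\bf P2.] On $(-b,b)$ we have $\Phi'\ge\omega$. For $|\re z|\le b-\varrho$ we have $|\Phi'-\omega|\le\omega/50$.
\item[\bf P3.] Suppose that $|x|\le b-\varrho$ and that $\Phi(x)-\psi$ is real and at distance at least $\pi/4$ from $2\pi\Z$. Then $|1-(we^{-i\psi})^{\pm1}|\ge c$ on the half-line $\re z=x$, $\pm\im z\ge0$.
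\item[\bf P4.] For $1-50\varrho\le x\le b-\varrho$,
\[
\frac{\Phi(x)}\pi=n+\frac{\sigma-S}{\pi^2}\log\frac\omega L+\Boh(L).
\]
\end{itemize}

The first two are immediate, P3 follows from them, and P4 follows from \eqref{eq:n}. All constants are uniform in $\sigma$, and thus independent of $C_1$.

\subsection{Step Two: Construction of the Approximants}

\begin{lemma}\label{lem:construct}
There are an integer $m=\Phi(1)/\pi+\Boh(L)$ and a real function $H$ on $I$ with the following property. For each real $\kappa$ with $|\kappa|\le2$ there is a polynomial $q_\kappa$ of degree at most $m$ such that
\[
H\,q_\kappa\,e^{i\omega x/2}=1+\kappa w^{1/2}+sw+\Boh(e^{-30L})\qquad\text{on }I .
\]
\end{lemma}

\begin{proof}
Choose $b'\in[1+3\varrho,1+4\varrho]$ with $\Phi(b')\in2\pi\Z$. Define
\[
U=\beta^{1/2}\,\frac{1+\kappa w^{1/2}+sw}{1+w}\qquad\text{for }|\re z|<b' .
\]
For $|\re z|>b'$, let $U=\beta^{1/2}$ in the upper half plane and $U=s\beta^{1/2}$ in the lower one. By P1, $U$ has no jump on $|x|>b$. Its jump $j=U_+-U_-$ is thus supported on the contour $\Sigma$ formed by the lines $\re z=\pm b'$ and the segments $\pm[b',b]$. By P1 and P3, $|j|\le Ce^Le^{-\omega|\im z|/2}$. Put
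\[
B(z)=\Bigl(\frac{z^2-1}{z^2-b'^2}\Bigr)^K,\qquad
U_0(z)=\frac{B(z)}{2\pi i}\int_\Sigma\frac{j(\zeta)}{B(\zeta)}\,\frac{d\zeta}{\zeta-z}.
\]
We have $|B|\le1$ on $I$. Since $K\varrho\to0$, we have $|B|\ge\frac12$ on $\Sigma$, and $|B|\ge\frac12(3/2)^K$ on the part of $\Sigma$ within distance $2\varrho$ of $\pm b'$. This part contains the two segments. As $\mathrm{dist}(I,\Sigma)\ge3\varrho$, it follows that
\[
\|U_0\|\le Ce^L\bigl((2/3)^K+e^{-\omega\varrho}\bigr)=\Boh(e^{-30L}).
\]

The difference $U-U_0$ has no jumps and is bounded at infinity. At $\pm b$ it grows at most logarithmically, so these singularities are removable. It is therefore rational. Its poles lie at $\pm b'$, with order at most $K$, and at the $\Phi(b')/\pi$ simple zeros of $\cos(\Phi/2)$ in $(-b',b')$. So $U-U_0=q_\kappa/\Delta$, where $\Delta$ is a real polynomial of degree $m=\Phi(b')/\pi+2K$ that does not depend on $\kappa$, and $\deg q_\kappa\le m$. Take $H=2\cos(\Phi/2)/\Delta$.
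\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
By P4, $m\le n$ if $C_1$ is large. If $\kappa^2<4s$, the roots of $1+\kappa\zeta+s\zeta^2$ have modulus $s^{-1/2}$. So this polynomial has modulus at least $(1-\sqrt s)^2\ge c/L^2$ on the unit circle. Hence $r_\kappa=q_{-\kappa}^*/q_\kappa$ satisfies
\begin{equation}\label{eq:model}
r_\kappa e^{-i\omega x}=F+\Boh(\epsilon)\ \text{ on }I,\qquad
F=\frac{1-\kappa w^{-1/2}+sw^{-1}}{1+\kappa w^{1/2}+sw}.
\end{equation}
For $\kappa=0$ the function $r_0$ is unitary, and $|F-1|=2s|\sin\Phi|/|1+sw|\le2s$. This gives the first bound.

For the second, write $y=\cos\Phi$ and compute
\[
\frac{2\re F}{1+|F|^2}=\frac{1-s^2+(2s-\kappa^2)y+2s^2y^2}{1+s^2+\kappa^2+2sy}.
\]
If $s\le\frac12$, take $\kappa=0$. If $s>\frac12$, take $\kappa^2=(2s-1)(s+1)$, which is less than $4s$. The numerator minus $\Theta(s)$ times the denominator then equals $2s^2(y+s)^2$ in the first case and $2s^2(y+\Theta(s))^2$ in the second. By \eqref{eq:discs}, the function $\Theta(s)r_\kappa$ has error at most $\mathcal P(\sigma)+\Boh(\epsilon)$.
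\end{proof}

\begin{proof}[Proof of the first bound in \eqref{eq:lower}]
By \eqref{eq:model}, $r_0e^{-i\omega x}=e^{i\theta_0}$ with a continuous function $\theta_0=-2\arg(1+sw)+\Boh(\epsilon)$. At the points of $I$ where $\cos\Phi=-s$, it takes alternately the values $\pm2\arcsin s+\Boh(\epsilon)$. There are $2m-\Boh(L)$ such points.

Suppose that a unitary $r\in\mathcal R_n$ has error less than $2s-\sqrt\epsilon$. Then $re^{-i\omega x}=e^{i\theta}$ with $\theta$ continuous and $\|\theta\|<2\arcsin s-\sqrt\epsilon$. So $\theta-\theta_0$ changes sign at least $2m-\Boh(L)$ times, and $r-r_0$ has that many zeros without vanishing identically. Hence $2m-\Boh(L)\le m+n$. This contradicts P4 if $C_1$ is large.
\end{proof}

\subsection{Step Three: Reduction to a Trigonometric Inequality}
No alternation argument is available for complex approximants. We replace it by averaging over the points at which $w$ takes a given value.

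\begin{lemma}\label{lem:average}
Let $C_1$ be large, $S+C_1/L\le\sigma\le2L$ and $1/L\le\vartheta\le1$. Suppose that a nonzero pair $(p,q)$ of polynomials of degree at most $n$ satisfies
\begin{equation}\label{eq:cone}
2\re\bigl(p\bar qe^{-i\omega x}\bigr)\ge\vartheta\,(|p|^2+|q|^2)\qquad\text{on }I .
\end{equation}
Then there are real numbers $\mathsf c,\mathsf r_0,\mathsf r_1$, with $\mathsf r_1\ge2s-\Boh(\epsilon)$, such that the functions
\[
\Pi(\psi)=1+\mathsf c\,e^{-i\psi}+s^2e^{-2i\psi},\qquad R(\psi)=\mathsf r_0+\mathsf r_1\cos\psi
\]
satisfy $|\Pi|\le R+\Boh(\epsilon)$ and $\re\Pi\ge\vartheta R-\Boh(\epsilon)$ for $\pi/2\le\psi\le\pi$.
\end{lemma}

\begin{proof}
Let $x_j$ be the zeros of $\sin(\Phi/2)$ in $|x|\le1-50\varrho$. By P4 there are more than $n+2K$ of them. So the rational functions
\[
\mathsf p=\frac{(z^2-1)^Kp}{\prod(z-x_j)},\qquad \mathsf q=\frac{(z^2-1)^Kq}{\prod(z-x_j)}
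\]
vanish at infinity. Put $\mathsf P=\mathsf p\mathsf q^*$ and $\mathsf R=\frac12(\mathsf p\mathsf p^*+\mathsf q\mathsf q^*)$, so that $|\mathsf P|\le\mathsf R$ on the whole real line. The functions
\[
\widehat R=4\sin^2\tfrac\Phi2\;\mathsf R=-\frac{(1-w)^2}{w}\,\mathsf R,\qquad
\widehat\Pi=4\sin^2\tfrac\Phi2\;e^{-i\omega z}\mathsf P=-\frac{(1-w)^2}{w^2}\,\beta\,\mathsf P
\]
are holomorphic in $|\re z|<b$. On $I$ they satisfy
\begin{equation}\label{eq:cone2}
|\widehat\Pi|\le\widehat R,\qquad \re\widehat\Pi\ge\vartheta\widehat R .
\end{equation}
Choose $b'\in[1-\varrho,1]$ with $\Phi(b')\in\pi/4+2\pi\Z$, and define the positive functionals
\[
\mathcal L_\psi(f)=2\pi\sum_{|x|<b',\ w(x)=e^{i\psi}}\frac{f(x)}{\Phi'(x)} .
\]

\emph{Smallness near the endpoints.} We have
\[
\mathcal N:=\mathcal L_0(\widehat R)\ge\pi\omega\sum_j\Bigl(\bigl|\res_{x_j}\mathsf p\bigr|^2+\bigl|\res_{x_j}\mathsf q\bigr|^2\Bigr)>0 .
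\]
The $x_j$ are at least $\pi/\omega$ apart. Partial fractions and the Cauchy--Schwarz inequality therefore give $|\mathsf p|^2+|\mathsf q|^2\le C\mathcal N/\varrho$ for $|\re z|\ge1-40\varrho$. Both functions vanish to order $K$ at $\pm1$, so Schwarz's lemma improves this bound by the factor $16^{-K}$ in the discs $|z\mp1|\le10\varrho$. Consequently
\begin{equation}\label{eq:negligible}
\frac1s\int\bigl(|\mathsf P|+|\mathsf R|\bigr)e^{-\omega|\im z|}\,|dz|=\Boh(\epsilon^2\mathcal N),
\end{equation}
where the integral is over the lines $\re z=\pm b'$ and the segments $\pm[b',b]$. In the rest of the proof, $\simeq$ means equality up to $\Boh(\epsilon^2\mathcal N)$.

\emph{Only three harmonics remain.} Let $\psi=0$ or $\pi/2\le|\psi|\le\pi$, and put $\chi=we^{-i\psi}$. Let $\mathcal C_\pm$ be paths from $-b'$ to $b'$ in the upper and lower halves of the strip $|\re z|\le b'$. For $f$ holomorphic in this strip and $l\in\Z$, the residue theorem applied to $f\chi^l/(\chi-1)$ gives
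\[
\mathcal L_\psi(f)=\sum_{j=l}^{l+2}e^{-ij\psi}\int_{-b'}^{b'}fw^j\,dx
+\int_{\mathcal C_+}\frac{f\chi^{l+3}}{1-\chi}\,dz+\int_{\mathcal C_-}\frac{f\chi^{l-1}}{1-\chi^{-1}}\,dz .
\]
Take $(f,l)=(\widehat R,-1)$ or $(\widehat\Pi,0)$, and deform $\mathcal C_\pm$ to vertical half-lines. By P1, P3 and \eqref{eq:negligible}, the last two integrals are $\simeq0$. With $R_j=\int_{-b'}^{b'}\widehat Rw^jdx$ and $\Pi_j=\int_{-b'}^{b'}\widehat\Pi w^jdx$, we obtain
\begin{equation}\label{eq:harmonics}
\mathcal L_\psi(\widehat R)\simeq R_0+2\re\bigl(R_1e^{-i\psi}\bigr),\qquad
\mathcal L_\psi(\widehat\Pi)\simeq\Pi_0+\Pi_1e^{-i\psi}+\Pi_2e^{-2i\psi}.
\end{equation}

\emph{Relations between the coefficients.} We compute $R_1$ and $\Pi_2$ along $\mathcal C_+$, and $\Pi_0$ along $\mathcal C_-$. The integrands are $-(1-w)^2\mathsf R$, $-(1-w)^2\beta\mathsf P$ and $-(1-w^{-1})^2\beta\mathsf P$. The terms that contain a power of $w$ contribute $\simeq0$, as before. In the remaining terms we move the path to the half-lines $|x|\ge b'$, which is allowed since $\mathsf P,\mathsf R=\Boh(z^{-2})$. Using \eqref{eq:negligible} once more, we get
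\[
R_1\simeq\int_{|x|>b}\mathsf R\,dx,\qquad
\Pi_2\simeq\int_{|x|>b}\beta_+\mathsf P\,dx,\qquad
\Pi_0\simeq\int_{|x|>b}\beta_-\mathsf P\,dx .
\]
By P1, it follows that $\Pi_2\simeq s^2\Pi_0$ and $\re R_1\ge s|\Pi_0|-\Boh(\epsilon^2\mathcal N)$.

\emph{Normalization.} Since $|R_1|\le R_0$, formula \eqref{eq:harmonics} with $\psi=0$ gives $\mathcal N\le4R_0$. By \eqref{eq:cone2}, $\re\Pi_0\ge\vartheta R_0\ge\mathcal N/(4L)$. We scale $(p,q)$ so that $\re\Pi_0=1$, and then all errors above are $\Boh(\epsilon)$. Put $\mathsf c=\re\Pi_1$, $\mathsf r_0=R_0$ and $\mathsf r_1=2\re R_1$. Up to $\Boh(\epsilon)$,
\[
2\Pi(\psi)=\mathcal L_\psi(\widehat\Pi)+\overline{\mathcal L_{-\psi}(\widehat\Pi)},\qquad
2R(\psi)=\mathcal L_\psi(\widehat R)+\mathcal L_{-\psi}(\widehat R),
\]
and the claimed inequalities follow from \eqref{eq:cone2}.
\end{proof}

\subsection{Step Four: Solution of the Trigonometric Inequality}

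\begin{proof}[Proof of the second bound in \eqref{eq:lower}]
Let $\vartheta=\sqrt{1-(E_n^c)^2}$. If $\vartheta<1/L$ there is nothing to prove. Otherwise we write a best approximant as $\vartheta p/q$, and \eqref{eq:discs} gives \eqref{eq:cone}. Since $\mathcal P(\sigma)\ge s\ge e^{-2L}$, it is enough to show that
\begin{equation}\label{eq:goal}
\vartheta\le\Theta(s)+\Boh(\epsilon/s).
\end{equation}
Apply Lemma~\ref{lem:average} and write $y=\cos\psi\in[-1,0]$. We have $R(\psi)=R(\pi)+\mathsf r_1(1+y)$ and $R(\pi)\ge\Pi(\pi)-\Boh(\epsilon)$. Therefore
\begin{equation}\label{eq:trig}
1-s^2+\mathsf cy+2s^2y^2=\re\Pi(\psi)\ge\vartheta\bigl(1-\mathsf c+s^2+2s(1+y)\bigr)-\Boh(\epsilon).
\end{equation}

Suppose first that $s\le\frac12$. We may assume $\vartheta>1-2s^2$, and then $\vartheta>s$. At $y=-s$, inequality \eqref{eq:trig} becomes
\[
(1-s^2)(\vartheta-1+2s^2)+(2s-\mathsf c)(\vartheta-s)\le\Boh(\epsilon),
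\]
which gives \eqref{eq:goal} if $\mathsf c\le2s$. If $\mathsf c>2s$, then at the same point
\[
\re\Pi\le(1-s^2)(1-2s^2),\qquad |\im\Pi|=\sqrt{1-s^2}\,(\mathsf c-2s^3)\ge2s(1-s^2)^{3/2}.
\]
Hence $\re\Pi\le(1-2s^2)|\Pi|$ and $|\Pi|\ge s$. Since $\re\Pi\ge\vartheta|\Pi|-\Boh(\epsilon)$, we again obtain \eqref{eq:goal}.

Now suppose that $s>\frac12$. Lemma~\ref{lem:average} also applies with $\log2$ in place of $\sigma$, and the case just treated then gives $\vartheta\le\frac12+\Boh(\epsilon)$. We return to the original $\sigma$ and put $y=-\vartheta$ in \eqref{eq:trig}. The terms with $\mathsf c$ cancel, and what remains is
\[
(1+s)(1-\vartheta)(1-s-2s\vartheta)\ge-\Boh(\epsilon).
\]
So $\vartheta\le(1-s)/(2s)+\Boh(\epsilon)$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.~I.~Aptekarev, \emph{Sharp constants for rational approximations of analytic functions}, Sb. Math. 193 (2002), 1--72.

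\bibitem{B} M.~Bertola, \emph{Boutroux curves with external field: equilibrium measures without a variational problem}, Anal. Math. Phys. 1 (2011), 167--211.

\bibitem{CS} A.~F.~Celsus and G.~L.~F.~Silva, \emph{Supercritical regime for the kissing polynomials}, arXiv:1903.00960.

\bibitem{CW} T.~Claeys and F.~Wielonsky, \emph{On sequences of rational interpolants of the exponential function with unbounded interpolation points}, arXiv:1112.2887.

\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~T.-R.~McLaughlin, S.~Venakides and X.~Zhou, \emph{Strong asymptotics of orthogonal polynomials with respect to exponential weights}, Comm. Pure Appl. Math. 52 (1999), 1491--1552.

\bibitem{GR} A.~A.~Gonchar and E.~A.~Rakhmanov, \emph{Equilibrium distributions and degree of rational approximation of analytic functions}, Math. USSR-Sb. 62 (1989), 305--348.

\bibitem{J1} T.~Jawecki, \emph{On the restriction to unitarity for rational approximations to the exponential function}, arXiv:2410.06903.

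\bibitem{J2} T.~Jawecki, \emph{Computing the unitary best approximant to the exponential function}, arXiv:2504.10062.

\bibitem{JS} T.~Jawecki and P.~Singh, \emph{Unitary rational best approximations to the exponential function}, arXiv:2312.13809.

\bibitem{LW} H.~J.~Landau and H.~Widom, \emph{Eigenvalue distribution of time and frequency limiting}, J. Math. Anal. Appl. 77 (1980), 469--481.

\bibitem{MM} A.~P.~Magnus and J.~Meinguet, \emph{Strong asymptotics of the best rational approximation to the exponential function on a bounded interval}, Sb. Math. 215 (2024), 1666--1719.

\bibitem{McM} K.~T.-R.~McLaughlin and P.~D.~Miller, \emph{The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights}, Int. Math. Res. Not. (2008), rnn075.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\end{thebibliography}

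\end{document}
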